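\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\norone}[1]{\left\|#1\right\|_1}
\newcommand{\norinf}[1]{\left\|#1\right\|_{\infty}}
\newcommand{\round}[1]{\lfloor #1\rceil}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\title{A Short Proof of the Graver Bound for Two-Stage Stochastic IPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $2$-stage stochastic integer programs (IPs) with $s$ first-stage variables, $r$ constraints per scenario and coefficients of absolute value at most $\Delta$. Klein proved that the Graver elements of their constraint matrices have infinity-norm at most $(rs\Delta)^{O(rs(2r\Delta+1)^{rs^2})}$. His proof and its later refinements rely on the Steinitz Lemma and on intersections of cones.

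We give a one-page proof that needs only the pigeonhole principle and the existence of optimal basic solutions of linear programs. We scale a kernel vector until its first stage is almost integral, let each scenario scale it a little further, and round. This yields the stronger bound $2^{O((2r\Delta+1)^r)}(rs\Delta)^{O(rs)}$, which is only singly exponential in $s$.

Klein's lemma on common subsums follows as a corollary, and the same argument covers multi-stage stochastic IPs.
\end{abstract}

\section{Introduction}
An \emph{integer program} (IP) asks for
\[
  \max\{c^Tx \mid Ax=b,\ l\le x\le u,\ x \text{ integral}\}.
\]
The problem is NP-hard, but it becomes tractable for several classes of matrices $A$ that are assembled from small blocks. Many algorithms for these classes rest on the fact that the minimal integral vectors in the kernel of $A$ are short. For $2$-stage stochastic matrices, the first explicit bound of this kind is due to Klein~\cite{Klein}. The purpose of this paper is to give a simple proof of his theorem.

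\subsection{Two-Stage Stochastic Integer Programming}
In a $2$-stage stochastic IP, $s$ variables are fixed before it is known which of $n$ scenarios occurs, and each scenario has further variables of its own. The constraint matrix is
\[
\mathcal A=\begin{pmatrix}
A^{(1)}&B^{(1)}&&\\
\vdots&&\ddots&\\
A^{(n)}&&&B^{(n)}
\end{pmatrix}
\]
with $A^{(i)}\in\ZZ^{r\times s}$ and $B^{(i)}\in\ZZ^{r\times t}$. Here $r,s\ge1$, and the integer $\Delta\ge1$ bounds the absolute values of all entries. Our norm bounds do not involve $t$, so we also allow the blocks $B^{(i)}$ to have different numbers of columns, possibly none.

We split a vector $y$ into its first-stage part $y^{(0)}$ and the parts $y^{(1)},\dots,y^{(n)}$ that belong to $B^{(1)},\dots,B^{(n)}$. Thus $\mathcal Ay=0$ means $A^{(i)}y^{(0)}+B^{(i)}y^{(i)}=0$ for all $i\ge1$.

\subsection{The Augmentation Framework}
A \emph{cycle} of a matrix is an integral vector in its kernel. A nonzero cycle is a \emph{Graver element} if it is not the sum of two nonzero sign-compatible cycles. In particular, a nonzero cycle $y\ge0$ is a Graver element exactly if $0$ and $y$ are the only cycles $w$ with $0\le w\le y$. Any feasible solution of an IP that is not optimal can be improved by adding a Graver element. A bound on their norm therefore limits the search for an improving step.

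Hemmecke and Schultz~\cite{HS} showed, for repeated blocks, that there is a bound independent of $n$. Aschenbrenner and Hemmecke~\cite{AH} extended this to more stages. Neither proof gives an explicit bound. Klein~\cite[Theorem~2]{Klein} proved that every Graver element $y$ of $\mathcal A$ satisfies
\begin{equation}\label{eq:klein}
  \norone{y^{(i)}}\le (rs\Delta)^{O(rs(2r\Delta+1)^{rs^2})}\qquad(0\le i\le n).
\end{equation}
He decomposes each $(y^{(0)},y^{(i)})$ into Graver elements of $(A^{(i)}\ B^{(i)})$, which are short by the Steinitz Lemma~\cite{EHK}, and projects them to the first stage. This gives $n$ multisets of vectors with the same sum. His main lemma finds small submultisets that again have the same sum. Its proof bounds the generators of an intersection of integer cones and represents the common sum by these generators.

The argument was streamlined in~\cite{EHKKLO}. Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and Weismantel~\cite{CEPVW} gave a new proof of the lemma, with a better bound and for sums that are only approximately equal. Jansen, Klein and Reuter~\cite{JKR} improved the Graver bound to $3^{O(s^s(2r\Delta+1)^{rs})}$, and Klein and Reuter~\cite{KR} generalized the lemma to several stages. These works are the closest to ours. They keep the decomposition into multisets and the analysis of cones.

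We replace both by Dirichlet's approximation theorem, whose classical proof we recall. Let $\round a$ denote the vector obtained by rounding each entry of $a$ to a nearest integer.

\begin{lemma}[Dirichlet]\label{lem:dirichlet}
Let $a$ be a real vector with at most $m$ non-integral entries, and let $N\ge1$ be an integer. Then there is an integer $1\le q\le N^m$ with $\norinf{qa-\round{qa}}<1/N$.
\end{lemma}
\begin{proof}
Ignore the integral entries and cut $[0,1)^m$ into $N^m$ half-open cubes of side length $1/N$. Among the vectors $ka$ with $k=0,\dots,N^m$, two have their fractional parts in the same cube. Let $q$ be the difference of their indices.
\end{proof}

\subsection{Our Results}
Throughout the paper we put
\[
  K=(2r\Delta+1)^r\qquad\text{and}\qquad D=\lcm(1,\dots,K).
\]
Our main tool turns a real kernel vector into a cycle that lies below a bounded multiple of it.

\begin{lemma}\label{lem:round}
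Let $z\ge0$ be a real vector with $\mathcal Az=0$. Assume that some entry of $z^{(0)}$ equals $1$ and that each of $z^{(1)},\dots,z^{(n)}$ has at most $r$ nonzero entries. Then there is a cycle $w\ne0$ of $\mathcal A$ with
\[
  0\le w\le 2D\,(2s\Delta K)^{s-1}\,z .
\]
\end{lemma}

Approximating all entries of $z$ at once would need a denominator that depends on $n$. Instead, we approximate the first stage very precisely and then let every scenario choose its own additional denominator, which is at most $K$. However many scenarios there are, all these denominators divide $D$.

From the lemma we obtain the bound $\norone{y^{(i)}}\le D(4s\Delta K)^{s+2}$ for Graver elements (Theorem~\ref{thm:main}). It implies \eqref{eq:klein}. The earlier bounds known to us are doubly exponential in $s$, while this one is singly exponential in $s$. Klein's lemma (Corollary~\ref{cor:subsum}) and his multi-stage bound (Theorem~\ref{thm:multi}) follow as well.

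Several ingredients come from earlier work. Merging equal columns, passing to a basic solution that lies below a multiple of a given solution, and taking a common multiple all occur in Klein's proof of his lemma. The least common multiple of all possible denominators is used in~\cite{CEPVW} and, more recently, in~\cite{Ligthart}. That Diophantine approximation preserves linear equations with small coefficients is the idea behind the preprocessing of Frank and Tardos~\cite{FT}. Our contribution is to apply the approximation stage by stage to the kernel vector itself.

Expressions with $O(\cdot)$ or $\Omega(\cdot)$ are read with $\Delta\ge2$. Klein's statements need this convention too, as we show in Section~\ref{sec:lower}. Our explicit bounds hold for every $\Delta\ge1$.

\section{The Graver Bound for Two-Stage Stochastic IPs}
We first derive the bound from Lemma~\ref{lem:round}.

\begin{theorem}\label{thm:main}
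Every Graver element $y$ of $\mathcal A$ satisfies
\[
  \norone{y^{(i)}}\le L:=D\,(4s\Delta K)^{s+2}\qquad(0\le i\le n).
\]
\end{theorem}
\begin{proof}
\emph{Normalization.} By negating and deleting columns we may assume that all entries of $y$ are positive. If some $B^{(i)}$ has two equal columns, we merge them and add their entries in $y$. This preserves $\norone{y^{(i)}}$. It also leaves $y$ a Graver element, because a cycle between $0$ and the merged vector can be split back into a cycle between $0$ and $y$. So we may assume that each $B^{(i)}$ has at most $(2\Delta+1)^r\le K$ columns.

Every part of $y$ now has at most $\max\{s,K\}\le sK$ entries. Hence it suffices to prove
\begin{equation}\label{eq:M}
  M:=\norinf y\le 2DK\,(4s\Delta K)^s .
\end{equation}
Any column of $\mathcal A$ can be counted as a first-stage column. At the price of at most $s+1\le2s$ first-stage columns, we may thus assume that $M$ is an entry of $y^{(0)}$.

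\emph{Basic solutions.} For each $i\ge1$, let $x^{(i)}$ be an optimal basic solution of the linear program
\[
  \min\Big\{\sum_j x_j/y^{(i)}_j \;\Big|\; B^{(i)}x=B^{(i)}y^{(i)},\ x\ge0\Big\}.
\]
It has at most $r$ nonzero entries. The feasible solution $y^{(i)}$ has value at most $K$, so every summand of the optimal value is at most $K$. This means $x^{(i)}\le Ky^{(i)}$.

\emph{Rounding.} The vector $z=\frac1M(y^{(0)},x^{(1)},\dots,x^{(n)})$ satisfies $z\le\frac KMy$ and the assumptions of Lemma~\ref{lem:round}. So there is a cycle $w\neq0$ with
\[
  0\le w\le\frac{2DK\,(4s\Delta K)^s}{M}\;y .
\]
As $y$ is a Graver element, the factor in front of $y$ is at least $1$. This is \eqref{eq:M}.
\end{proof}

The trivial estimate $D\le K^K$ gives $L\le(rs\Delta)^{O(r(K+s))}$. Since $K+s\le2sK$, this proves \eqref{eq:klein}, even with the inner exponent $rs^2$ replaced by $r$. Hanson's inequality $\lcm(1,\dots,k)<3^k$~\cite{Hanson} gives the sharper form
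\[
  L=2^{O((2r\Delta+1)^r)}\,(rs\Delta)^{O(rs)}.
\]

\subsubsection*{Computing the Augmenting Step}
Klein's algorithm uses the Graver bound only as a number that limits the search. One enumerates the at most $(2L+1)^s$ candidates for $y^{(0)}$, and for each of them the scenarios are independent problems. Theorem~\ref{thm:main} can therefore be substituted into his algorithm, and his running time \cite[Theorem~3]{Klein} follows without further changes. We claim no new running time. Algorithms whose parameter dependence is singly exponential in $s$ are already known by other methods, see~\cite{Ligthart} and the references there.

\subsection{Proof of Lemma \ref{lem:round}}
\begin{proof}
Let $N=2s\Delta K$. The vector $z^{(0)}$ has at most $s-1$ non-integral entries. By Lemma~\ref{lem:dirichlet} there is an integer $1\le q\le N^{s-1}$ such that
\[
  v=\round{qz^{(0)}}=qz^{(0)}+e,\qquad \norinf e<\frac1{2s\Delta K}.
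\]
One entry of $v$ equals $q$, so $v\ne0$.

For each $i\ge1$ we apply Lemma~\ref{lem:dirichlet} to $qz^{(i)}$, which has at most $r$ nonzero entries. We get an integer $1\le q_i\le(2r\Delta)^r\le K$ such that
\[
  v_i=\round{q_iqz^{(i)}}=q_iqz^{(i)}+e_i,\qquad \norinf{e_i}<\frac1{2r\Delta},
\]
where $e_i$ has at most $r$ nonzero entries. From $A^{(i)}z^{(0)}+B^{(i)}z^{(i)}=0$ we obtain
\[
  q_iA^{(i)}v+B^{(i)}v_i=q_iA^{(i)}e+B^{(i)}e_i .
\]
The left side is integral. Every entry of the right side has absolute value less than $\frac12+\frac12$. Hence both sides are zero. Since every $q_i$ divides $D$, the vector
\[
  w=\Big(Dv,\ \frac D{q_1}v_1,\ \dots,\ \frac D{q_n}v_n\Big)
\]
is a nonzero cycle. Finally, $0\le\round a\le2a$ holds for every real $a\ge0$, and therefore $0\le w\le2Dqz$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{About Common Subsums of Multisets}
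Klein derives his theorem from the following statement \cite[Lemma~2]{Klein}. For us it is a consequence of the theorem.

\begin{corollary}\label{cor:subsum}
Let $T_1,\dots,T_n$ be nonempty finite multisets of vectors in $\{0,\dots,\Delta\}^d$ that all have the same sum. Then there are nonempty submultisets $S_i\subseteq T_i$ that all have the same sum and satisfy $|S_i|\le2^{O((2d\Delta)^d)}$.
\end{corollary}
\begin{proof}
Let $b$ be the common sum. If $b=0$, all vectors are zero and we take one from each $T_i$. Otherwise let $A^{(i)}=-I_d$, and let the columns of $B^{(i)}$ be the elements of $T_i$, with multiplicity. Then $y=(b,\mathbf1,\dots,\mathbf1)$ is a cycle. Repeated decomposition writes it as a sum of Graver elements between $0$ and $y$. One of them, say $g$, has $g^{(0)}\ne0$. Each $g^{(i)}$ with $i\ge1$ is the indicator vector of a submultiset $S_i\subseteq T_i$ with sum $g^{(0)}$, so $S_i$ is nonempty. Theorem~\ref{thm:main} with $r=s=d$ gives $|S_i|\le L=2^{O(K)}$, where $K=(2d\Delta+1)^d\le2(2d\Delta)^d$.
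\end{proof}

For $\Delta\ge2$ we have $(2d\Delta)^d\le4\Delta^{d^2}$, so this implies Klein's bound $(d\Delta)^{O(d\Delta^{d^2})}$. Bounds of the form $2^{O(d\Delta)^d}$ were first obtained in~\cite{CEPVW,JKR}.

\section{Lower Bounds for the Size of Graver Elements}\label{sec:lower}
Klein states a lower bound of $2^{\Omega(\Delta^s)}$, which may seem to contradict Theorem~\ref{thm:main}. In that statement, however, $s$ counts the rows of a block, and there is only one first-stage variable $x_1$. We recall his example in our notation.

For each $1\le m<\Delta^r$, with digits $m_1,\dots,m_r$ in base $\Delta$, take a scenario with variables $u_1,\dots,u_r$ and the $r$ equations
\[
  u_{j+1}=\Delta u_j\quad(1\le j<r),\qquad x_1=m_1u_1+\dots+m_ru_r .
\]
They imply $x_1=mu_1$. So the values of $x_1$ in cycles are exactly the multiples of $\lcm(1,\dots,\Delta^r-1)$, which is $2^{\Omega(\Delta^r)}$ because $\lcm(1,\dots,k)\ge2^{k-1}$~\cite{Nair}. If we add first-stage variables $x_2,\dots,x_s$ and a scenario with the equation $x_{j+1}=\Delta x_j$ for each $j<s$, we get a Graver element of norm at least $2^{\Omega(\Delta^r)}\Delta^{s-1}$. For fixed $r$, Theorem~\ref{thm:main} gives the upper bound $2^{O(\Delta^r)}(s\Delta)^{O(s)}$.

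A variant of the example explains the convention $\Delta\ge2$. For $\Delta=1$ the right side of \eqref{eq:klein} is $1$ if $r=s=1$; for $rs\ge2$ it still follows from Theorem~\ref{thm:main}. The bound in Klein's lemma would read $d^{O(d)}$, and this is false. To see it, let $d=3k$. For each $2^{k-1}\le m<2^k$, with binary digits $m_0,\dots,m_{k-1}$, consider the $d$ equations
\[
  a_j+c_j=x,\quad b_j+c_j=x\quad(0\le j<k),\qquad a_{j-1}+b_{j-1}+c_j=x\quad(1\le j<k),
\]
\[
  m_0a_0+\dots+m_{k-1}a_{k-1}=x .
\]
They force $a_j=b_j=2^ja_0$ and $x=ma_0$. They have a nonnegative integral solution for $x=X:=\lcm(1,\dots,2^k-1)$. Let $T_m$ contain the $0/1$ columns of the left side with the multiplicities given by this solution, and let $T_0$ consist of $X$ copies of $\mathbf1$. All these multisets sum to $X\mathbf1$. If nonempty submultisets have a common sum, it is $x\mathbf1$ with $x=|S_0|$ divisible by every $m$. Hence $|S_0|=X=2^{2^{\Omega(d)}}$.

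\section{Multi-Stage Stochastic IPs}
A multi-stage stochastic matrix $\mathcal M$ is described by a rooted tree whose leaves lie on level $0$ and whose root lies on level $h\ge1$. Every column belongs to a node. A node on level $j\ge1$ has at most $s_j$ columns, where $s_j\ge1$, and a leaf may have any number. Every row belongs to a leaf, and each leaf has at most $r$ rows. A row has nonzero entries only in the columns of its leaf and of the ancestors of that leaf. Nodes without columns are allowed. We write $z^{(a)}$ for the part of a vector $z$ that belongs to the node $a$.

Put $s_0=r$ and $d=s_0+\dots+s_h$, and define
\[
  N_0=d\Delta,\qquad N_{j+1}=N_j^{\,s_j+1},\qquad N=N_h=(d\Delta)^{(s_0+1)\cdots(s_{h-1}+1)} .
\]

\begin{theorem}\label{thm:multi}
Every Graver element $y$ of $\mathcal M$ satisfies
\[
  \norinf y\le2K\cdot\lcm(1,\dots,N)\cdot N^{s_h}\le2^{(d\Delta)^{O(d^h)}}.
\]
\end{theorem}
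\begin{proof}
As in the proof of Theorem~\ref{thm:main}, we make $y$ positive and merge equal columns within each leaf, which does not decrease $\norinf y$. We then move a column with entry $M=\norinf y$ to the root, pass to an optimal basic solution in each leaf, and divide by $M$. This gives a real vector $z$ with $\mathcal Mz=0$ and $0\le z\le\frac KMy$. One of its entries at the root equals $1$, and every node on level $j$ carries at most $s_j$ non-integral entries.

We now go down the tree and choose an integer $Q_a$ for every node $a$. Suppose that $a$ lies on level $j$ and that $Q$ was chosen for its parent, with $Q=1$ if $a$ is the root. Lemma~\ref{lem:dirichlet}, applied to $Qz^{(a)}$, gives a multiple $Q_a$ of $Q$ with
\[
  1\le Q_a/Q\le N_j^{s_j}\qquad\text{and}\qquad \norinf{Q_az^{(a)}-\round{Q_az^{(a)}}}<1/N_j .
\]
Define $\bar z$ by $\bar z^{(a)}=\round{Q_az^{(a)}}/Q_a$. Then $0\le\bar z\le2z$ and $\bar z\ne0$.

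If a node $a'$ lies in the subtree of a node $a$ on level $j$, then $Q_{a'}/Q_a$ is an integer of size at most $N_0^{s_0}\cdots N_{j-1}^{s_{j-1}}=N_j/N_0$. Fix a leaf $\ell$. On the columns of $\ell$ and its ancestors, the vector $Q_\ell\bar z$ is therefore integral. It differs there from $Q_\ell z$ in at most $d$ entries, each by less than $1/N_0=1/(d\Delta)$. So the product of a row of $\ell$ with $Q_\ell\bar z$ is an integer of absolute value less than $1$. This shows $\mathcal M\bar z=0$.

Let $q\le N^{s_h}$ be the integer chosen at the root. Every $Q_a/q$ is an integer between $1$ and $N$. Hence $w=\lcm(1,\dots,N)\,q\,\bar z$ is a nonzero cycle with
\[
  0\le w\le\frac{2K\cdot\lcm(1,\dots,N)\cdot N^{s_h}}{M}\;y ,
\]
and the factor in front of $y$ must be at least $1$. For the second inequality, note that $K\le N^2$ and $s_h\le N\le(d\Delta)^{d^h}$. So the bound is at most $2N^{2N+2}$.
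\end{proof}

Klein's multi-stage bound \cite[Theorem~4]{Klein} is the tower $T_h$ given by $T_0=(r\Delta)^{Cr}$ and $T_j=2^{T_{j-1}^{Cs_j^2}}$ for a sufficiently large constant $C$. With $P=s_1\cdots s_h$ we have
\[
  \log_2T_h\ge(r\Delta)^{C^{h+1}rP^2}\qquad\text{and}\qquad N\le(r\Delta)^{4^{h+1}rP^2},
\]
so Theorem~\ref{thm:multi} implies his bound. That the tower can be avoided was first proved by Klein and Reuter~\cite{KR}. Their bound has the form $2^{(d\Delta)^{O(d^{3h+1})}}$, where their $d$ counts the columns along a path from the root to a leaf.

\begin{thebibliography}{99}

\bibitem{AH}
M.~Aschenbrenner and R.~Hemmecke.
Finiteness theorems in stochastic integer programming.
\emph{Foundations of Computational Mathematics}, 7(2):183--227, 2007.

\bibitem{CEPVW}
J.~Cslovjecsek, F.~Eisenbrand, M.~Pilipczuk, M.~Venzin, and R.~Weismantel.
Efficient sequential and parallel algorithms for multistage stochastic integer programming using proximity.
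In \emph{ESA 2021}. arXiv:2012.11742.

\bibitem{EHK}
F.~Eisenbrand, C.~Hunkenschr\"oder, and K.-M.~Klein.
Faster algorithms for integer programs with block structure.
In \emph{ICALP 2018}, pages 49:1--49:13.

\bibitem{EHKKLO}
F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M.~Klein, M.~Kouteck\'y, A.~Levin, and S.~Onn.
An algorithmic theory of integer programming.
arXiv:1904.01361, 2019.

\bibitem{FT}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{Hanson}
D.~Hanson.
On the product of the primes.
\emph{Canadian Mathematical Bulletin}, 15:33--37, 1972.

\bibitem{HS}
R.~Hemmecke and R.~Schultz.
Decomposition of test sets in stochastic integer programming.
\emph{Mathematical Programming}, 94:323--341, 2003.

\bibitem{JKR}
K.~Jansen, K.-M.~Klein, and J.~Reuter.
Complexity bounds for block-IPs.
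Technical Report 2101, Department of Computer Science, Kiel University, 2021.

\bibitem{Klein}
K.-M.~Klein.
About the complexity of two-stage stochastic IPs.
arXiv:1901.01135, 2019. Journal version in \emph{Mathematical Programming}, 192:319--337, 2022. Statement numbers refer to the preprint.

\bibitem{KR}
K.-M.~Klein and J.~Reuter.
Collapsing the tower -- on the complexity of multistage stochastic IPs.
\emph{ACM Transactions on Algorithms}, 2024. arXiv:2110.12743.

\bibitem{Ligthart}
K.~Ligthart.
Value functions of separable convex integer programs are periodically convex.
arXiv:2606.30330, 2026.

\bibitem{Nair}
M.~Nair.
On Chebyshev-type inequalities for primes.
\emph{American Mathematical Monthly}, 89(2):126--129, 1982.

\end{thebibliography}
\end{document}
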